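\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\gB}{{\mathfrak B}}
\newcommand{\bV}{{\bf V}}
\newcommand{\bL}{{\bf L}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\tind}{t^{\rm ind}}
\newcommand{\rest}{{\restriction}}

\title[Product isomorphisms]{A short proof of Shelah's theorem on product isomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ultraproducts, Cohen reals, strong independence property, thick relations}

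\begin{document}

\begin{abstract}
Shelah proved that, consistently, some non-principal ultrafilter on $\omega$
admits only product isomorphisms between ultraproducts of countable structures
with the strong independence property. We give a short proof. The ultrafilter
is built by a direct recursion after adding $\aleph_2$ Cohen reals to $\bL$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Under the Continuum Hypothesis, an infinite non-principal ultraproduct over
$\omega$ of countable structures in a countable vocabulary is saturated. It then
has $2^{\aleph_1}$ automorphisms, and only $\aleph_1$ of them come from the
factors. In \cite{Sh326}, \cite{Sh405} and \cite{Sh509} Shelah showed how
different the picture can be when CH fails. The last of these papers obtains the
consistency of the following principle, for a suitable $\cF$ and a wide class of
structures.
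\begin{description}
\item[(Prod)] Every isomorphism from $\prod_n N^1_n/\cF$ onto
$\prod_n N^2_n/\cF$ is a \emph{product isomorphism}: it has the form
$\prod_n F_n/\cF$, where $F_n$ is an isomorphism from $N^1_n$ onto $N^2_n$ for
$\cF$--almost all $n$.
\end{description}
This answered a question of Jarden on finite fields. It has since been applied to
ultraproducts of symmetric groups \cite{LT} and to universal sofic groups
\cite{DT}.

The theory $\tind$, in the vocabulary $\{P,Q,R\}$, says that $P\cup Q$ is the
universe, that $R\subseteq P\times Q$, and that for any distinct
$a_1,\dots,a_{2k}\in P$ some member of $Q$ is related to $a_1,\dots,a_k$ and to
none of $a_{k+1},\dots,a_{2k}$. The theory $\tind_1$ adds that distinct members
of $Q$ are related to different subsets of $P$. We prove:

\begin{theorem}[Shelah {\cite[Theorem 4.3]{Sh509}}]\label{main}
Consistently, there is a non-principal ultrafilter $\cF$ on $\omega$ with the
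following property. Let $N^\ell_n$ $(\ell=1,2$, $n<\omega)$ be finite or
countable, let $N^\ell=\prod_n N^\ell_n/\cF$ be models of $\tind$, and let $F$ be
an isomorphism from $N^1$ onto $N^2$. \underline{Then}:
\begin{enumerate}
\item $F\rest P^{N^1}$ is an ultraproduct of maps;
\item if $N^1,N^2$ are models of $\tind_1$, then $F$ is a product isomorphism.
\end{enumerate}
Such an $\cF$ exists after adding $\aleph_2$ Cohen reals to any model of
$\diamondsuit_{\omega_1}$ and
$\diamondsuit_{\{\delta<\omega_2:\,\cf(\delta)=\omega_1\}}$, for instance to $\bL$.
\end{theorem}

The abstract of \cite{Sh509} mentions $\tind$, while the theorem proved there
assumes $\tind_1$. The extra axiom is needed in (2). Without it one can double
each member of $Q$ and interchange the two copies of exactly $\aleph_0$ members
of the ultraproduct, and no product isomorphism moves exactly $\aleph_0$ points.

Shelah's proof first forces with approximations to a name for $\cF$, and then
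adds $\aleph_3$ Cohen reals. It rests on amalgamation lemmas for these
approximations, on an analysis of names for isomorphisms, and on a definability
theorem quoted from \cite{Sh72}. We need none of these. We extend the ultrafilter
along a chain of sets of reals, taking unions at limits, and preserve a single
kind of requirement: that a given $\omega_1$--sequence of pairs lies almost
entirely in every internal thick relation. In particular, an internal set
separates almost none of the pairs. If $F\rest P^{N^1}$ is not internal, we
choose such a sequence and let a Cohen real $x\in N^2$ separate the $F$--images.
Then $F^{-1}(x)$ cannot exist. The main points are that one step, Lemma
\ref{step}, preserves all the requirements, and that the pairs can be found by
compactness alone, in Lemma \ref{wit}.

Several ingredients are borrowed. Our big sets are those of the bigness notion
$\Gamma^{\rm ind}$ of \cite{Sh509}. The covering property \ref{cohen}(c) is a
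form of the weak Freese--Nation property of Cohen models \cite{FKS}, and the
computation behind it also drives the amalgamation in \cite{Sh509}. Thick
relations come from the study of Lascar types; see \cite{CLPZ}. Guessing an
isomorphism by a diamond, and then keeping a type omitted by means of
indiscernibles and stationary sets, is a method of Shelah's work on models with
second order properties \cite{Sh72}, \cite{Sh73}, \cite{Sh107}, \cite{Sh482}.
That diamonds could replace the preliminary forcing, and that the cardinals could
be varied, is indicated without details in \cite{Sh509}; see also
\cite[3.3]{Sh326}.

In Section 4 we recover the application to finite fields, and also the
$\aleph_2$--compactness of the ultraproducts which Shelah obtains with $\aleph_3$
Cohen reals. We do not treat the general bigness notions of \cite{Sh509}, which
the theorem does not require.

\begin{notation}\label{not}
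For standard set theory see \cite{J}.
\begin{enumerate}
\item $H$ is the set of hereditarily finite sets, and a \emph{real} is a subset
of $H$. Thus subsets of $\omega$ and functions from $\omega$ to $H$ are reals.
For a real $X$ let $X_n=\{h:(n,h)\in X\}$.
\item A set $\cA$ of reals is \emph{closed} if it contains every real definable
with parameters in a structure $(H,\in,X^1,\dots,X^k)$ with
$X^1,\dots,X^k\in\cA$. An \emph{ultrafilter on $\cA$} is a non-principal
ultrafilter $U$ of the Boolean algebra $\cA\cap{\mathcal P}(\omega)$.
\item $M=M(\cA,U)$ is the ultraproduct modulo $U$ of the structures
$(H,\in,X_n)_{X\in\cA}$, formed using only the functions in $\cA$. For a formula
$\varphi$ and any $a:\omega\to H$, let $[\varphi(a)]$ be the set of $n$ such that
$\varphi(a(n))$ holds in the $n$th structure. \L o\'s's theorem holds for $M$,
since $H$ has a definable well-ordering. We use the same letter for a real and
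for the element or subset of $M$ it represents. Tuples from $M$ are identified
with elements of $M$.
\item For $K\subseteq\cA$, let $M_K$ be the set of elements represented by
functions in $K$. A set or relation is \emph{$K$--internal} if it is represented
by a member of $K$, and \emph{internal} if it is $\cA$--internal. If $K$ is
closed, then in the vocabulary $\{\in\}\cup K$ the set $M_K$ is an elementary
submodel of $M$, each of its elements is definable, and the sets definable without
parameters are the $K$--internal ones. By the \emph{$K$--type} of a tuple we mean
its type in this vocabulary.
\item If $\cA$ consists of all reals, $M$ is an ordinary ultraproduct. It is then
\emph{$\aleph_1$--compact}: a countable family of internal sets with the finite
intersection property has a common point.
\end{enumerate}
\end{notation}

\section{Bigness and thickness}

In this section $M=M(\cA,U)$, and $N=(P,Q,R)$ is internal, with
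$R\subseteq P\times Q$.

\begin{definition}\label{big}
\begin{enumerate}
\item A \emph{pattern} is a finite partial function $s$ from $P$ to $\{0,1\}$. An
element $u$ \emph{fits} $s$ if $u\in Q$ and $a\,R\,u\Leftrightarrow s(a)=1$ for
all $a\in{\rm Dom}(s)$. We call $N$ \emph{independent} if every pattern is fitted
by some element.
\item Let $N$ be independent. A definable set $Z$ is \emph{small} if there is
$k<\omega$ such that, for every finite set $E$, some pattern of size at most $k$
with domain disjoint from $E$ is fitted by no member of $Z$. Otherwise $Z$ is
\emph{big}. The same definition applies in elementary extensions of $M$.
\end{enumerate}
\end{definition}

A model of $\tind$ with $P$ infinite is independent. For the rest of the section
$N$ is independent.

\begin{proposition}\label{ideal}
Let $K\subseteq\cA$ be closed, with $N$ being $K$--internal. In any elementary
extension of $M$:
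\begin{enumerate}
\item The small sets form a proper ideal.
\item For $K$--internal $Y$, whether $Y(\cdot,a)=\{u:Y(u,a)\}$ is small depends
only on the $K$--type of $a$, and not on the extension.
\item If $Z$ is $K$--internal and big, and $s$ is a pattern with domain disjoint
from $M_K$, then $\{u\in Z:u\mbox{ fits }s\}$ is big.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The empty set is small, and the universe is big by independence. Given two
small sets and a finite $E$, take a pattern for the first set which avoids $E$,
and a pattern for the second which avoids $E$ and the domain of the first. No
member of either set fits the union of these patterns.

(2) For fixed $k$ and $|E|$ the condition in \ref{big}(2) is first order.

(3) Fix $k$. There is a finite $E$ such that every pattern of size at most
$k+|s|$ which avoids $E$ is fitted in $Z$. By elementarity we may take
$E\subseteq M_K$. If $s'$ has size at most $k$ and avoids $E\cup{\rm Dom}(s)$,
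then $s\cup s'$ is such a pattern.
\end{proof}

\begin{definition}\label{thick}
\begin{enumerate}
\item A binary relation $T$ on a set is \emph{$m$--thick} if for all
$w_0,\dots,w_{m-1}$ in the set, not necessarily distinct, there are $j<k<m$ with
$T(w_j,w_k)$. A real $T$ is \emph{thick} if, for some $m$, every $T_n$ is an
$m$--thick relation on $H$.
\item For $K\subseteq\cA$, a pair $(v,v')$ from $M$ is \emph{$K$--tight} if
$T(v,v')$ holds for every thick $T\in K$.
\item A \emph{$K$--witness} for $N$ is a triple $(v,v',d)$ from $M$, with
$v=(c,b)$ and $v'=(c',b')$, such that $(v,v')$ is $K$--tight, $b,b',d$ are
distinct members of $P$, and $b,d\notin M_K$.
\end{enumerate}
\end{definition}

Thick relations are reflexive, and an equivalence relation with two classes is
$3$--thick. By Ramsey's theorem the intersection of two thick reals is thick.

\begin{lemma}\label{ramsey}
Let $K\subseteq\cA$ be closed, let $N$ and the ternary relation $Y$ be
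$K$--internal, and suppose that
$B=\{u: Y(u,\cdot,\cdot)\mbox{ is $m$--thick}\}$ is big.
\begin{enumerate}
\item If $(v,v')$ is $K$--tight, \underline{then} $\{u:Y(u,v,v')\}$ is big.
\item If $(v,v',d)$ is a $K$--witness and $v=(c,b)$, \underline{then}
\[\{u:Y(u,v,v')\ \wedge\ b\,R\,u\ \wedge\ \neg\, d\,R\,u\}\]
is big.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $m\geq3$. Let $\varphi$ belong to the $K$--type of $(v,v')$. Then
$\neg\varphi$ is not $r$--thick in $M$ for any $r$. Otherwise, replacing it by
$H\times H$ at the coordinates where it is not $r$--thick would give a thick real
in $K$ which fails for $(v,v')$. So there are arbitrarily long sequences all of
whose increasing pairs satisfy $\varphi$. Hence a sufficiently saturated
elementary extension of $M$ contains $\langle v_j:j<\omega\rangle$ such that
$(v_j,v_k)$ has the $K$--type of $(v,v')$ whenever $j<k$. We work in this
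extension.

(1) The sets $Y(\cdot,v_j,v_k)$ for $j<k<m$ cover $B$, so one of them is big. Now
use \ref{ideal}(2).

(2) Write $v_j=(c_j,b_j)$. For $j<k$ choose $d_{jk}$ so that $(v_j,v_k,d_{jk})$
has the $K$--type of $(v,v',d)$. All the $b_j$ and $d_{jk}$ lie in
$P\setminus M_K$, the $b_j$ are distinct, and $d_{jk}\neq b_j,b_k$.

There is a set $I\subseteq\omega$ of size $m$ such that $d_{jk}\neq b_l$ for all
$j,k,l\in I$ with $j<k$. Indeed, each pair $j<k$ has at most one $l$ with
$d_{jk}=b_l$, and this $l$ differs from $j$ and $k$. So at most $r^{m-1}$ of the
$\binom rm$ subsets of $\{0,\dots,r-1\}$ of size $m$ fail, and we take $r$ large.

Consequently $b_j\mapsto1$, $d_{jk}\mapsto0$, with indices in $I$, is a pattern.
By \ref{ideal}(3) the members of $B$ which fit it form a big set. This set is
covered by the finitely many sets
\[\{u:Y(u,v_j,v_k)\ \wedge\ b_j\,R\,u\ \wedge\ \neg\, d_{jk}\,R\,u\}
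\qquad(j<k\mbox{ in }I).\]
One of them is big, and \ref{ideal}(2) applies again.
\end{proof}

\section{Extending the ultrafilter}

\begin{hypothesis}\label{hyp}
$\bV$ satisfies the two diamonds of Theorem \ref{main}; in particular
$2^{\aleph_0}=\aleph_1$ in $\bV$. The filter $G$ is generic over $\bV$ for the
finite partial functions from $\omega_2\times\omega$ to $H$, and
$x_\alpha:\omega\to H$ is the $\alpha$th Cohen real. We work in $\bV[G]$.

If $\alpha<\omega_2$ is zero or a successor, $\cA_\alpha$ is the set of reals of
$\bV[G\rest\alpha]$. At limits, $\cA_\alpha=\bigcup_{\beta<\alpha}\cA_\beta$.
\end{hypothesis}

The next proposition is the only place where forcing is used.

\begin{proposition}\label{cohen}
\begin{enumerate}
\item[(a)] Each $\cA_\alpha$ is closed and has size $\aleph_1$, and every real
belongs to some $\cA_\alpha$.
\item[(b)] $x_\alpha\in\cA_{\alpha+1}$. If $e:\omega\to H$ and the infinite set
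$A\subseteq\omega$ are in $\cA_\alpha$, then $x_\alpha(n)=e(n)$ for some
$n\in A$.
\item[(c)] For every real $X$ and every $\alpha$ there is a countable
${\mathcal C}\subseteq\cA_\alpha$ such that whenever
$X\subseteq Y'\in\cA_\alpha$, some $Y\in{\mathcal C}$ satisfies
$X\subseteq Y\subseteq Y'$.
\item[(d)] There are stationary sets $S_\xi\subseteq\omega_1$ $(\xi<\omega_2)$
with pairwise countable intersections.
\item[(e)] There is a sequence
$\langle (N_\delta,\Gamma_\delta):\delta<\omega_2,\ \cf(\delta)=\omega_1\rangle$
such that, for every triple $N$ of reals and every set $\Gamma$ of pairs of
reals, stationarily many $\delta$ satisfy $N_\delta=N$ and
$\Gamma_\delta=\Gamma\cap(\cA_\delta\times\cA_\delta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clause (a) follows from CH in $\bV$ and the countable chain condition, and (b)
from the genericity of $x_\alpha$ over $\bV[G\rest\alpha]$.

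(c) The real $X$ lies in an extension of $\bV[G\rest\alpha]$ by a countable
forcing. Fix a name $\dot X$ for it. For $p$ in the generic filter let $X^p$ be
the set of $h\in H$ such that some extension of $p$ forces $h\in\dot X$. Then
$X\subseteq X^p\in\bV[G\rest\alpha]$. If $X\subseteq Y'\in\bV[G\rest\alpha]$, some
such $p$ forces this inclusion, and then $X^p\subseteq Y'$. This proves (c) when
$\cA_\alpha$ is the set of reals of $\bV[G\rest\alpha]$, that is, unless
$\cf(\alpha)=\omega$. In that case take the union of the families obtained along a
cofinal $\omega$--sequence of successor ordinals.

(d) Let $\langle D_i:i<\omega_1\rangle$ be a diamond sequence in $\bV$. The sets
$\{i:D\cap i=D_i\}$, for distinct $D\subseteq\omega_1$ in $\bV$, are as required,
since c.c.c.\ forcing preserves stationarity.

(e) The diamond on $\omega_2$ survives the forcing. A nice name for a subset of
$\omega_2$ is a subset of the product of $\omega_2$ with the forcing, a set of
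size $\aleph_2$. By the chain condition, for club many $\delta$ the part of the
name which concerns ordinals below $\delta$ uses only conditions supported in
$\delta$. So we may guess names in $\bV$ and evaluate the guesses by $G$. Now code
$(N,\Gamma)$ by a set of reals, and note that a bijection from $\omega_2$ onto the
reals maps $\delta$ onto $\cA_\delta$ for club many $\delta$.
\end{proof}

Fix the objects in (d) and (e). Fix also an enumeration of each $\cA_\alpha$ in
type $\omega_1$, and let $K_{\alpha,i}$ be the set of its first $i$ members.

\begin{definition}\label{promise}
A \emph{promise on $S\subseteq\omega_1$} is a sequence
$\langle(v_i,v'_i):i\in S\rangle$ of pairs of functions from $\omega$ to $H$. An
ultrafilter $U$ on $\cA$ \emph{keeps} it if these functions are in $\cA$ and, for
every thick $T\in\cA$, the set $\{i\in S:[T(v_i,v'_i)]\notin U\}$ is
non-stationary.
\end{definition}

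\begin{lemma}\label{step}
Let $U$ be an ultrafilter on $\cA_\alpha$ which keeps a promise $\pi_\xi$ on
$S_\xi$ for each $\xi\le\alpha$. Let $N=(P,Q,R)$ be internal and independent in
$M=M(\cA_\alpha,U)$. \underline{Then}:
\begin{enumerate}
\item $U$ extends to an ultrafilter $U'$ on $\cA_{\alpha+1}$ which keeps all the
$\pi_\xi$.
\item Suppose also that $\pi_\alpha=\langle(v_i,v'_i):i\in S_\alpha\rangle$, where
$v_i=(c_i,b_i)$ and $(v_i,v'_i,d_i)$ is a $K_{\alpha,i}$--witness for $N$ in $M$.
Then $U'$ can be chosen so that, for all $i\in S_\alpha$ in some club,
\[[\,b_i\,R\,x_\alpha\ \wedge\ \neg\, d_i\,R\,x_\alpha\,]\in U'.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=x_\alpha$. Let $J$ consist of the sets $A\subseteq\omega$ such that
$A\subseteq[Z(x)]$ for some $Z\in\cA_\alpha$ which is small in $M$. By
\ref{ideal}(1), $J$ is an ideal. It contains the complement $A$ of any member of
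$U$, as we see by taking $Z=A\times H$. It is proper: if $Z$ is small, there is
$e\in\cA_\alpha$ with $[\neg Z(e)]\in U$, and by \ref{cohen}(b) $x$ agrees with
$e$ somewhere on this set.

Take a continuous increasing chain $\langle\gB_i:i<\omega_1\rangle$ of countable
elementary submodels of a large $({\mathcal H}(\chi),\in)$, with all the data in
$\gB_0$ and with $\omega_1\subseteq\bigcup_i\gB_i$. The union then includes
$\cA_{\alpha+1}$ and $\alpha+1$. Let $C$ be the club of those $i$ with
$\gB_i\cap\omega_1=i$. For $i\in C$, the set
$\gB_i\cap\cA_\alpha=K_{\alpha,i}$ is closed.

Call $i\in C$ \emph{busy} if $i\in S_\xi$ for some $\xi\in\gB_i$ with
$\xi\le\alpha$. This $\xi$ is unique, because for distinct $\xi,\zeta\in\gB_i$ the
countable set $S_\xi\cap S_\zeta$ is included in $i$. For busy $i$ let
$(v_i,v'_i)$ denote the $i$th pair of $\pi_\xi$. It is $K_{\alpha,i}$--tight: for
thick $T\in K_{\alpha,i}$, the exceptional set in \ref{promise} is disjoint from a
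club belonging to $\gB_i$, and $i$ lies in every such club.

Let $\psi_i(u)$ be $b_i\,R\,u\wedge\neg\, d_i\,R\,u$ if we are proving (2) and
$\xi=\alpha$, and let it be $u=u$ otherwise. For busy $i$ and thick
$T\in\gB_i\cap\cA_{\alpha+1}$ put
\[A_{i,T}=[\,T(v_i,v'_i)\ \wedge\ \psi_i(x)\,].\]
We claim:
\begin{enumerate}
\item[$(*)$] if $A\in\gB_i$ is a subset of $\omega$ and $A\notin J$, then
$A\cap A_{i,T}\notin J$.
\end{enumerate}
Suppose instead that $A\cap A_{i,T}\subseteq[Z(x)]$, with $Z\in\cA_\alpha$ small.
Define reals $X$ and $Y'$ by
\begin{align*}
X_n&=\{(u,w,w'): n\in A,\ u=x(n),\ (w,w')\in T_n\},\\
Y'_n&=\{(u,w,w'): \mbox{if }(w,w')=(v_i(n),v'_i(n))\mbox{ and $\psi_i(u)$ holds at $n$,}\\
&\hspace{7.5em}\mbox{then }u\in Z_n\}.
\end{align*}
Then $X\in\gB_i$ and $X\subseteq Y'\in\cA_\alpha$. By \ref{cohen}(c), applied in
$\gB_i$, there is $Y\in K_{\alpha,i}$ with $X\subseteq Y\subseteq Y'$. Choose $m$
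so that every $T_n$ is $m$--thick, and let $B$ be as in \ref{ramsey}. Since
$X\subseteq Y$ we have $A\subseteq[B(x)]$, so $B$ is big. Since $Y\subseteq Y'$,
the set $\{u:Y(u,v_i,v'_i)\wedge\psi_i(u)\}$ is included in $Z$, so it is small.
This contradicts Lemma \ref{ramsey}, and $(*)$ is proved.

Now $A_{i,T}\cap A_{i,T'}=A_{i,T\cap T'}$, and $A_{i,T}\in\gB_{i'}$ whenever
$i<i'\in C$. Starting with $A=\omega$ and applying $(*)$ in increasing order of
$i$, we see that no finite intersection of sets $A_{i,T}$ belongs to $J$. Let $U'$
be an ultrafilter on $\cA_{\alpha+1}$ which contains all of them and is disjoint
from $J$. Then $U\subseteq U'$. Given $\xi\le\alpha$ and a thick
$T\in\cA_{\alpha+1}$, we have $\xi,T\in\gB_i$, and so $A_{i,T}\in U'$, for all
large $i\in C\cap S_\xi$. This gives both conclusions.
\end{proof}

\section{Definability}

We first show that a non-internal isomorphism supplies witnesses.

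\begin{lemma}\label{wit}
Let $M=M(\cA,U)$ be $\aleph_1$--compact, and let $F$ be an isomorphism between
internal independent structures $N^\ell=(P^\ell,Q^\ell,R^\ell)$, $\ell=1,2$.
Suppose that $f=F\rest P^1$ is not internal. \underline{Then} for every countable
$K\subseteq\cA$ there is a $K$--witness $((c,b),(c',b'),d)$ for $N^2$ with
$b=f(c)$ and $d=f(c')$.
\end{lemma}

\begin{proof}
We identify $f$ with its graph. Consider the thick relations from $K$ together
with, for each $e\in f^{-1}[M_K]$, the equivalence relation whose classes are
$\{e\}\times M$ and its complement. Let $\cT$ be the countable family of their
finite intersections, including $M\times M$. Each member of $\cT$ is internal and
$m$--thick for some $m$. For $v=(c,b)\in f$ and $T\in\cT$ put
\[T[v]=\{(c',b')\in P^1\times P^2:\ T(v,(c',b')),\ c'\neq c,\ b'\neq b\}.\]
Suppose that $v'=(c',b')$ lies in every $T[v]$ and $v'\notin f$. Then $b,b',f(c')$
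are distinct. Also $c,c'\notin f^{-1}[M_K]$, because $c\neq c'$. So
$(v,v',f(c'))$ is the required witness. We may therefore assume
\begin{enumerate}
\item[$(\otimes)$] $\bigcap_{T\in\cT}T[v]\subseteq f$ for every $v\in f$,
\end{enumerate}
and we deduce that $f$ is internal.

\medskip\noindent{\sc Step 1.} \emph{For each $v\in f$ there is $T\in\cT$ with
$T[v]\subseteq f$.}

By $(\otimes)$ and compactness, for some $T_0\in\cT$ the set $T_0[v]$ is a
one-to-one partial function $g$. Suppose that for every $T\subseteq T_0$ in $\cT$
we can choose $(c_T,b_T)\in T[v]\setminus f$. Consider the countable graph with
the edges $\{f(c_T),b_T\}$. It has no loops. Each edge joins a point to its image
under the one-to-one function $g\circ f^{-1}$, so all degrees are at most $2$.
Colour the vertices properly with three colours. By independence and compactness
there are $z_0,z_1,z_2\in Q^2$ such that a vertex is $R^2$--related to $z_l$
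exactly when its colour is $l$. The internal set
\[O=\{(c',b')\in P^1\times P^2:\ \mbox{for some }l<3,\ \
c'\,R^1\,F^{-1}(z_l)\not\Leftrightarrow b'\,R^2\,z_l\}\]
is disjoint from $f$ and contains every $(c_T,b_T)$. By compactness it meets
$\bigcap_T T[v]$, contrary to $(\otimes)$.

\medskip\noindent{\sc Step 2.} \emph{$f$ is internal.}

For $T\in\cT$ let $f_T=\{v\in f:T[v]\subseteq f\}$. Choose $v_0,v_1,\ldots\in f_T$
for as long as possible, with $v_k\notin\bigcup_{j<k}(\{v_j\}\cup T[v_j])$.
Distinct members of $f$ differ in both coordinates, so $T(v_j,v_k)$ fails for
$j<k$. By thickness the process stops after finitely many steps. Hence
$g_T=\bigcup_j(\{v_j\}\cup T[v_j])$ is internal, and
$f_T\subseteq g_T\subseteq f$. By Step 1 the domains of the $g_T$ cover $P^1$, and
by compactness finitely many of them do. The union of the corresponding $g_T$
is $f$.
\end{proof}

\begin{theorem}\label{iso}
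In $\bV[G]$ there is a non-principal ultrafilter $\cF$ on $\omega$ such that, for
every isomorphism $F:N^1\to N^2$ between internal independent structures in
$M=M({\mathcal P}(H),\cF)$, the map $F\rest P^1$ is internal.
\end{theorem}

\begin{proof}
By recursion on $\alpha<\omega_2$ we choose increasing ultrafilters $U_\alpha$ on
$\cA_\alpha$ and promises $\pi_\alpha$ on $S_\alpha$, so that $U_\alpha$ keeps
$\pi_\xi$ for all $\xi\le\alpha$. Let $U_0$ be arbitrary, and take unions at
limits. A union keeps all earlier promises, since each thick real appears at an
earlier stage.

Given $U_\alpha$, call $\alpha$ \emph{active} if $\cf(\alpha)=\omega_1$, the triple
$N_\alpha$ is from $\cA_\alpha$ and represents an independent structure in
$M(\cA_\alpha,U_\alpha)$, and for each $i<\omega_1$ this model contains a
$K_{\alpha,i}$--witness $(v_i,v'_i,d_i)$ for $N_\alpha$ with
\[v_i=(c_i,b_i),\qquad v'_i=(c'_i,b'_i),\qquad
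(c_i,b_i),\,(c'_i,d_i)\in\Gamma_\alpha .\]
In this case choose such witnesses and let
$\pi_\alpha=\langle(v_i,v'_i):i\in S_\alpha\rangle$. This promise is kept by
$U_\alpha$, since each member of $\cA_\alpha$ lies in $K_{\alpha,i}$ for all large
$i$. Obtain $U_{\alpha+1}$ from \ref{step}(2). If $\alpha$ is not active, let
$\pi_\alpha$ consist of pairs of equal constant functions, and apply \ref{step}(1)
with the ultrapower of $(\omega,[\omega]^{<\omega},\in)$ as $N$.

Let $\cF=\bigcup_\alpha U_\alpha$. It keeps all the promises. Suppose that $F$ is
as in the statement and $f=F\rest P^1$ is not internal. Fix a triple of reals
representing $N^2$, and let $\Gamma$ be the set of pairs of functions which
represent members of $f$. For all $\beta<\omega_2$ and $i<\omega_1$ choose, by
Lemma \ref{wit}, functions representing a $K_{\beta,i}$--witness for $N^2$ as
there. For club many $\delta$, the set $\cA_\delta$ contains the reals
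representing $N^2$ and all the functions chosen for $\beta<\delta$. By
\ref{cohen}(e), some such $\delta$ has cofinality $\omega_1$ and satisfies
$N_\delta=N^2$ and $\Gamma_\delta=\Gamma\cap(\cA_\delta\times\cA_\delta)$.

Every countable subset of $\cA_\delta$ is included in some $K_{\beta,i}$ with
$\beta<\delta$. Independence, and being a witness, pass from $M$ down to
$M(\cA_\delta,U_\delta)$. Hence $\delta$ is active. The witnesses used at stage
$\delta$ satisfy $b_i=f(c_i)$ and $d_i=f(c'_i)$ in $M$. So for stationarily many
$i\in S_\delta$ we have
\[f(c_i)\,R^2\,x_\delta\quad\mbox{and}\quad\neg\,f(c'_i)\,R^2\,x_\delta .\]
In particular $x_\delta\in Q^2$. Let $y=F^{-1}(x_\delta)$. For the same $i$, the
internal set $\{(c,b):c\,R^1\,y\}$ contains $v_i$ and not $v'_i$. But the
equivalence relation whose classes are this set and its complement is represented
by a thick real. So $\cF$ does not keep $\pi_\delta$, a contradiction.
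\end{proof}

\section{Back to ultraproducts}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\cF$ be as in \ref{iso}. We may assume that each $N^\ell_n$ has its universe
included in $\omega$, so that $N^\ell=(P^\ell,Q^\ell,R^\ell)$ is internal in $M$.
The map $f=F\rest P^1$ is internal: trivially if $P^1$ is finite, and by \ref{iso}
otherwise. This is (1).

Under $\tind_1$, for $y\in Q^1$ the element $F(y)$ is the unique $z\in Q^2$ such
that $(\forall c\in P^1)(c\,R^1\,y\Leftrightarrow f(c)\,R^2\,z)$. So $F$ is
internal. By \L o\'s's theorem its $n$th coordinate is an isomorphism from $N^1_n$
onto $N^2_n$ for $\cF$--almost all $n$.
\end{proof}

\begin{conclusion}\label{fields}
For the same $\cF$, the principle (Prod) holds in each of the following cases.
\begin{enumerate}
\item The $N^\ell_n$ are finite or countable, the vocabulary is finite, and some
formula $\vartheta(x,y)$ has the strong independence property in
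$N^1=\prod_nN^1_n/\cF$, that is, $(N^1,N^1,\vartheta)$ is independent.
\item The $N^\ell_n$ are finite fields.
\end{enumerate}
\end{conclusion}

\begin{proof}
(1) Apply \ref{iso} to the structures $(N^\ell,N^\ell,\vartheta)$, and then \L
o\'s's theorem.

(2) We follow \cite{Du} and \cite{Sh509}. We may assume that the ultraproducts
$N^\ell$ are infinite. Let $L^\ell$ be the ultraproduct of the quadratic
extensions $L^\ell_n$ of the $N^\ell_n$. It is a quadratic extension of $N^\ell$
in which every quadratic polynomial over $N^\ell$ splits. So an isomorphism
$F:N^1\to N^2$ extends to an isomorphism $L^1\to L^2$. Let $r=3$ in characteristic
$2$, and $r=2$ otherwise. Then $r$ divides $|L^1_n|-1$ for almost all $n$.

Weil's bound \cite[Theorem 5.41]{LN} has the following standard consequence. If
$\chi$ is a multiplicative character of order $r$ of a field with $q$ elements,
and $a_1,\dots,a_k$ are distinct, then $(\chi(a_j+u))_{j\le k}$ equals any given
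tuple of $r$th roots of unity for $q/r^k+O_k(\sqrt q)$ values of $u$. Hence
$(\exists z)(z^r=x+y)$ has the strong independence property in $L^1$. By (1) the
extension of $F$ is internal, and so is $F$.
\end{proof}

In particular, take a sequence of pairwise non-isomorphic finite fields in which
every sentence has an eventually constant truth value. Its even and odd terms have
ultraproducts modulo $\cF$ which are elementarily equivalent and not isomorphic,
as Jarden asked.

Finally, the same proof gives any prescribed degree of saturation. The case
$\kappa=\aleph_2$ below is the setting of \cite{Sh509}.

\begin{proposition}\label{kappa}
Let $\kappa$ be regular and uncountable, and let $\bV$ satisfy
$\diamondsuit_\kappa$ and
$\diamondsuit_{\{\delta<\kappa^+:\,\cf(\delta)=\kappa\}}$. After adding $\kappa^+$
Cohen reals there is an ultrafilter $\cF$ as in Theorem \ref{main} for which,
moreover, $M({\mathcal P}(H),\cF)$ is $\kappa$--compact.
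\end{proposition}

\begin{proof}
In Sections 2 and 3 replace $\omega_1,\omega_2$ by $\kappa,\kappa^+$, and
``countable'' by ``of size $<\kappa$''. The statement and proof of \ref{cohen}(c),
and the chain condition, stay as they are. All the arguments go through as
written, except that Lemma \ref{wit} now requires $\kappa$--compactness, which we
must arrange.

List the families $\Phi$ of fewer than $\kappa$ reals so that each occurs at
unboundedly many successor ordinals $\alpha<\kappa^+$. These stages are not
active. Suppose that the family listed at $\alpha$ is included in $\cA_\alpha$ and
has the finite intersection property in $M(\cA_\alpha,U_\alpha)$. At this stage
let ``small'' mean ``disjoint from some finite intersection of members of
$\Phi$'', and include $\Phi$ among the data in $\gB_0$, so that
$\Phi\subseteq K_{\alpha,i}$ for $i\in C$. This notion satisfies
\ref{ideal}(1),(2) for closed $K\supseteq\Phi$, and nothing else about smallness
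was used in \ref{ramsey}(1) or \ref{step}(1). The resulting $U_{\alpha+1}$ is
disjoint from $J$, so $x_\alpha$ belongs to every member of $\Phi$ in the
ultraproduct. Hence the final model is $\kappa$--compact.
\end{proof}

\end{document}
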